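\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\syz}{syz}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\ov}{\overline}
\newcommand{\sepa}{\[ * \ \ * \ \ * \]}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
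\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A depth formula for dominant dimension]{A depth formula for dominant dimension using bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Marczinzik proved that a finite-dimensional algebra over a field has dominant dimension at least $n$ exactly when it is $n$-torsion-free as a bimodule. We extend this theorem to arbitrary commutative Noetherian ground rings and to algebras of positive relative dimension. The torsion-freeness of the appropriate syzygy of the regular bimodule is computed by an exact formula, in which the dominant dimension of each fibre is added to the depth of the base. The formula also holds for semidualising bimodules. We apply it to integral double centraliser properties, to Schur algebras and to the non-Gorenstein locus of a Cohen--Macaulay algebra.
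\end{abstract}

\maketitle

\section{Introduction}

Many properties of an algebra $A$ can be read off from $A$ as a module over its enveloping algebra $A^e$. Separability is the projectivity of this module. For commutative algebras of finite type over a field, the Gorenstein property is the finiteness of its Gorenstein dimension \cite{AI}. The dominant dimension, which governs double centraliser properties such as Schur--Weyl duality, has recently joined this list.

For a module $M$ over a finite-dimensional algebra $A$, the \emph{dominant dimension} $\domdim_A M$ is the first degree in which the minimal injective resolution of $M$ has a non-projective term, and $\domdim A:=\domdim_AA$. A finitely generated module $G$ over a Noetherian ring $\Gamma$ is \emph{$n$-torsion-free} if $\Ext^i_{\Gamma^{op}}(\Tr G,\Gamma)=0$ for $1\le i\le n$, where $\Tr$ is the transpose of \cite{AB}. It is an \emph{$n$-syzygy} if there is an exact sequence $0\to G\to Q^0\to\cdots\to Q^{n-1}$ with all $Q^i$ finitely generated projective. We write $\tf_\Gamma G$ and $\syz_\Gamma G$ for the suprema of the respective integers $n\geq 0$. Cruz and Marczinzik \cite{CM} proved that
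\begin{equation}\label{eq:CM}
\tf_{A^e}A=\syz_{A^e}A=\domdim A
\end{equation}
for every finite-dimensional algebra $A$ over a field.

Integral Schur algebras, orders and coordinate rings lie outside the scope of \eqref{eq:CM}, and \cite[Section 7]{CM} asks about the regular bimodule of more general Noetherian rings. The goal of this paper is to find the formula that replaces \eqref{eq:CM} for such algebras.
\sepa

For an algebra $A$ over a commutative Noetherian ring $R$ and a prime $\fp$ with residue field $k(\fp)$, let $A(\fp)=k(\fp)\otimes_RA$ be the \emph{fibre} at $\fp$. We put
\[
\delta(A/R):=\inf_{\fp\in\Spec R}\bigl(\dep R_\fp+\domdim A(\fp)\bigr),
\]
with the convention that $\domdim A(\fp)=0$ if $A(\fp)$ is infinite-dimensional. Our main result is the following.

\begin{thmintro}[see Corollary \ref{cor:formula} and Proposition \ref{prop:intrinsic}]\label{thmA}
Let $K$ be a commutative Noetherian ring and $R$ a smooth commutative $K$-algebra of relative dimension $d$. Let $A$ be a flat $R$-algebra such that $A^e=A\otimes_KA^{op}$ is Noetherian. Then the $d$-th syzygy $\Omega^dA$ of $A$ over $A^e$ satisfies
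\[
\tf_{A^e}\Omega^dA=\syz_{A^e}\Omega^dA=d+\delta(A/R).
\]
Moreover, if $A$ is finitely generated as an $R$-module, then $\delta(A/R)$ is the first degree in which the minimal injective resolution of ${}_AA$ has a term that is not projective relative to $R$.
\end{thmintro}

Here a module is \emph{projective relative to $R$} if it is a direct summand of $A\otimes_RN$ for some $R$-module $N$. The hypothesis on $A^e$ is automatic when $A$ is finitely generated as an $R$-module. For $K=R$ a field, Theorem \ref{thmA} gives \eqref{eq:CM}. For $K=R$ arbitrary we have $d=0$, so it computes the torsion-freeness of $A$ itself, with no regularity assumption on the ground ring. For $K$ a field and $R=K[x_1,\dots,x_d]$, it applies to every $K$-algebra that is finite and free over a central polynomial subring. Neither flatness nor the Noetherian hypothesis can be omitted (Examples \ref{ex:flat} and \ref{ex:noeth}).

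Our second result replaces the regular bimodule by more general ones, and goes beyond \eqref{eq:CM} already for finite-dimensional algebras. An $A$-$B$-bimodule $M$ is \emph{faithfully balanced} if the maps $B\to\End_A(M)^{op}$ and $A\to\End_{B^{op}}(M)$ are bijective.

\begin{thmintro}[see Theorem \ref{thm:main}]\label{thmB}
Let $K$, $R$ and $d$ be as above, and let $n\ge1$. Let $A$ and $B$ be $R$-algebras and $M$ a faithfully balanced $R$-central $A$-$B$-bimodule, all three finitely generated and projective over $R$. Suppose that $\Ext^i_A(M,M)=0=\Ext^i_{B^{op}}(M,M)$ for $0<i<n$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\Omega^dM$ is $(d+n)$-torsion-free over $A\otimes_KB^{op}$;
\item $\Omega^dM$ is a $(d+n)$-syzygy over $A\otimes_KB^{op}$;
\item for each $\fp\in\Spec R$, the fibre $M(\fp)$ has dominant dimension at least $n-\dep R_\fp$ over both $A(\fp)$ and $B(\fp)^{op}$.
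\end{enumerate}
\end{thmintro}

The hypotheses hold for all $n$ when $M$ is a semidualising (also called Wakamatsu tilting) bimodule that is projective over $R$.

The closest earlier work is \cite{CM}, together with its precursor \cite{Mar}. In \cite{CM} the inequality $\domdim A\le\tf_{A^e}A$ is derived from \cite{Mu,MV,AR}. The converse rests there on the work of Fang, Kerner and Yamagata \cite{FKY} in degrees one and two, and on spectral sequences involving their canonical bimodule in higher degrees. Our proof uses neither \eqref{eq:CM} nor the canonical bimodule. Over a field, we exhibit the first terms of the minimal injective resolution as a retract of a complex of projective modules. Over a general base, the difficulty is that $\Hom_{A^e}(-,A^e)$ need not commute with passage to a fibre. We get around this by determining which simple modules can occur inside the groups $\Ext^i(\Tr G,A^e)$. Syzygies and torsion-free modules are known to agree under Auslander-type conditions on the ring, see \cite{AR,Ot}; no such condition is assumed here.
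\sepa

A first application concerns the integral theory of Cruz \cite{Cr1,Cr2}. When an algebra has a projective module $eA$ with faithful injective fibres, the regular bimodule is reflexive exactly when $eA$ has the double centraliser property (Corollary \ref{cor:schur}). The invariant $\tf_{A^e}A$ differs from the relative dominant dimension of \cite{Cr1}. For the Schur algebra $S_{\mathbb Z}(m,r)$ with $m\ge r\ge2$, the former is $3$ and the latter is $2$.

For commutative algebras, the formula has a geometric meaning.

\begin{thmintro}[see Theorem \ref{thm:comm}]
Let $A$ be a commutative Cohen--Macaulay algebra of finite type over a field, equidimensional of dimension $d$. If its non-Gorenstein locus has codimension $c\le\infty$, then $\tf_{A^e}\Omega^dA=\syz_{A^e}\Omega^dA=d+c$.
\end{thmintro}

Finally, we determine when $\Omega^dA$ is an infinite syzygy or Gorenstein projective, which addresses \cite[Question 7.1]{CM}. We also show that the recent counterexample \cite{OAI} to Tachikawa's second conjecture, combined with \cite{CX,EM}, refutes \cite[Conjecture 7.2]{CM} on derived invariance. No other result of this paper depends on \cite{OAI} or \cite{EM}.
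\sepa

Section \ref{sec:prelim} fixes notation and records two depth formulas. Section \ref{sec:fibres} bounds the torsion-freeness of a flat module in terms of its fibres. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:main}. The applications occupy Sections \ref{sec:appl} and \ref{sec:conj}, and Section \ref{sec:questions} discusses the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Modules are left modules, Noetherian means two-sided Noetherian, and $\inf\varnothing=\infty$. Over a field $k$ we write $D=\Hom_k(-,k)$. An algebra or module is \emph{finite projective} over $R$ if it is finitely generated and projective as an $R$-module. For a cochain complex $X$ we put $\inf X=\inf\{j\mid H^j(X)\ne0\}$. The fibre $X(\fp)$ of a complex is formed termwise.

\subsection{Dominant dimension and torsion-freeness}

For a finite-dimensional algebra $\Lambda$, let $\cN(\Lambda)$ be the class of simple modules whose injective hull is not projective. The injective hull of a simple module $T$ occurs in degree $i$ of the minimal injective resolution of $N$ precisely when $\Ext^i_\Lambda(T,N)\neq0$. Hence
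\begin{equation}\label{eq:dd}
\domdim_\Lambda N\ge m\iff \Ext^i_\Lambda(T,N)=0\ \text{ for all }T\in\cN(\Lambda)\text{ and }i<m.
\end{equation}
In particular, the modules of dominant dimension at least $m$ are closed under extensions and under kernels of epimorphisms. By \cite[Theorem 4]{Mu}, $\domdim\Lambda=\domdim\Lambda^{op}$. The zero algebra has infinite dominant dimension.

Let $G$ be a finitely generated module over a Noetherian ring $\Gamma$, and write $(-)^*$ for the $\Gamma$-dual. Choose a resolution $P_\bullet\to G^*$ by finitely generated projective modules. The evaluation map $G\to G^{**}$ gives a complex
\[
C(G)=(0\to G\to P_0^*\to P_1^*\to\cdots),
\]
with $G$ in degree $0$. Its dual is the augmented resolution of $G^*$, so $C(G)^*$ is exact. By \cite{AB}, the kernel and cokernel of $G\to G^{**}$ are $\Ext^1_{\Gamma^{op}}(\Tr G,\Gamma)$ and $\Ext^2_{\Gamma^{op}}(\Tr G,\Gamma)$, and $G^*$ is a second syzygy of $\Tr G$. Therefore
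\begin{equation}\label{eq:tf}
H^j(C(G))\cong\Ext^{j+1}_{\Gamma^{op}}(\Tr G,\Gamma)\quad(j\ge0),\qquad \tf_\Gamma G=\inf C(G)\le\syz_\Gamma G.
\end{equation}
The number $\tf_\Gamma G$ is the relative dominant dimension of $G$ with respect to $\Gamma$ in the terminology of \cite{CM}.

\subsection{Depth and fibres}

The first lemma is a version of Foxby's Auslander--Buchsbaum formula for complexes, compare \cite{FI}. We include a proof of the form that we need.

\begin{Lemma}\label{lem:depth}
Let $S$ be a commutative Noetherian ring and $X$ a complex of flat $S$-modules with $X^i=0$ for $i<0$. Then
\[
\inf X=\inf_{\fq\in\Spec S}\bigl(\dep S_\fq+\inf X(\fq)\bigr).
\]
If $j=\inf X$ is finite, the infimum is attained at every associated prime of $H^j(X)$.
\end{Lemma}

\begin{proof}
Suppose first that $S$ is local with residue field $k$. Let $L\to k$ be a resolution by finitely generated free modules, and $S\to I$ a minimal injective resolution. There are quasi-isomorphisms
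\[
\Hom_S(L,S)\longrightarrow\Hom_S(L,I)\longleftarrow\Hom_S(k,I),
\]
and the last complex has zero differential. All these complexes lie in non-negative degrees and $X$ has flat terms, so the maps remain quasi-isomorphisms after tensoring with $X$. Since $\Hom_S(L,X)\cong\Hom_S(L,S)\otimes_SX$, we obtain
\[
\Ext^*_S(k,X)\cong\Ext_S^*(k,S)\otimes_kH^*(k\otimes_SX).
\]

For general $S$, it follows that $\dep S_\fq+\inf X(\fq)$ is the first degree in which $\Ext^*_{S_\fq}(k(\fq),X_\fq)$ is non-zero. These groups vanish in degrees less than $j=\inf X$. If $j$ is finite, the group in degree $j$ is $\Hom_{S_\fq}(k(\fq),H^j(X)_\fq)$. It is non-zero exactly when $\fq$ is associated to $H^j(X)$, and such a prime exists.
\end{proof}

When $S$ is local with residue field $k$, a bar denotes $k\otimes_S-$.

\begin{Lemma}\label{lem:grade}
Let $S$ be a commutative Noetherian local ring, $\Gamma$ a flat $S$-algebra and $G$ a $\Gamma$-module that is flat over $S$. For every $\ov\Gamma$-module $T$,
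\[
\inf\{i\mid\Ext^i_\Gamma(T,G)\ne0\}=\dep S+\inf\{i\mid\Ext^i_{\ov\Gamma}(T,\ov G)\ne0\}.
\]
\end{Lemma}

\begin{proof}
Flatness gives isomorphisms of $\ov\Gamma$-modules
\[
\Ext^q_\Gamma(\ov\Gamma,G)\cong\Ext^q_S(k,G)\cong\Ext_S^q(k,S)\otimes_k\ov G.
\]
The change of rings spectral sequence thus reads
\[
E_2^{p,q}=\Ext^q_S(k,S)\otimes_k\Ext^p_{\ov\Gamma}(T,\ov G)\Longrightarrow\Ext_\Gamma^{p+q}(T,G).
\]
Let $t=\dep S$ and let $r$ be the infimum on the right of the claimed formula. Then $E_2^{p,q}=0$ unless $p\ge r$ and $q\ge t$. If $r$ is finite, the corner term $E_2^{r,t}$ is non-zero and survives.
\end{proof}

\subsection{Balanced bimodules}\label{sub:balanced}

Let $A$ and $B$ be finite projective algebras over a commutative Noetherian ring $R$, and let $M$ be an $R$-central $A$-$B$-bimodule that is finite projective over $R$. Choose resolutions $P_\bullet\to{}_AM$ and $P'_\bullet\to M_B$ by finitely generated projective modules. The two actions on $M$ give complexes
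\begin{align*}
U(M)&=(0\to B\to\Hom_A(P_0,M)\to\Hom_A(P_1,M)\to\cdots),\\
U'(M)&=(0\to A\to\Hom_{B^{op}}(P'_0,M)\to\Hom_{B^{op}}(P'_1,M)\to\cdots),
\end{align*}
with $B$ and $A$ in degree $0$. Put $b(M)=\min\{\inf U(M),\inf U'(M)\}$. For $m\ge2$, the inequality $b(M)\ge m$ says that $M$ is faithfully balanced and has no self-extensions on either side in degrees $1,\dots,m-2$. We call $M$ \emph{semidualising} if $b(M)=\infty$. The regular bimodule is an example.

Both complexes consist of projective $R$-modules. The chosen resolutions split over $R$, so their fibres are projective resolutions of $M(\fp)$. Thus the fibres of $U(M)$ and $U'(M)$ are $U(M(\fp))$ and $U'(M(\fp))$, and Lemma \ref{lem:depth} gives
\begin{equation}\label{eq:b}
b(M(\fp))\ge b(M)-\dep R_\fp .
\end{equation}

\section{On torsion-free modules and their fibres}\label{sec:fibres}

\subsection{Two bounds}

Torsion-freeness is defined through the dual $G^*$, which need not commute with base change. The next lemma shows that the part of $C(G)$ seen by the projective-injective modules of the closed fibre is nevertheless exact.

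\begin{Lemma}\label{lem:invisible}
Let $(S,\fm,k)$ be a commutative Noetherian local ring and $\Gamma$ a Noetherian flat $S$-algebra with $\dim_k\ov\Gamma<\infty$. Let $T$ be a simple $\ov\Gamma$-module whose injective hull over $\ov\Gamma$ is projective. Denote $\fm$-adic completions by a hat.
\begin{enumerate}[(1)]
\item The algebra $\widehat\Gamma$ is finite free over $\widehat S$. It has an idempotent $\varepsilon$ such that $\varepsilon T\ne0$ and $\Pi:=\Hom_{\widehat S}(\varepsilon\widehat\Gamma,\widehat S)$ is a projective $\widehat\Gamma$-module.
\item If $G$ is a finitely generated $\Gamma$-module that is flat over $S$, then $T$ does not embed into $H^j(C(G))$ for any $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $N$ be a flat $S$-module with $\dim_k\ov N=s<\infty$. Lifting a basis gives a map $S^s\to N$. By flatness and Nakayama's lemma for nilpotent ideals, it is bijective modulo each power of $\fm$. So $\widehat N\cong\widehat S^{\,s}$. This applies to $\Gamma$, and also to $G$ in (2).

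In particular, idempotents and finitely generated projective modules lift from $\ov\Gamma$ to $\widehat\Gamma$. Choose $\varepsilon$ such that $D(\varepsilon\ov\Gamma)$ is the injective hull of $T$. Then $\varepsilon T\neq0$, and $\ov\Pi\cong D(\varepsilon\ov\Gamma)$ is projective. Hence there is a map from a finitely generated projective $\widehat\Gamma$-module to $\Pi$ that is bijective modulo $\fm$. Both modules are finite free over $\widehat S$, so this map is bijective.

(2) The ideal $\fm\Gamma$ is generated by finitely many central elements. Its Rees ring is therefore a quotient of a polynomial ring over $\Gamma$, and the Artin--Rees lemma holds. Thus completion is exact on finitely generated left and right $\Gamma$-modules. It also commutes with taking duals of finitely generated projective modules. By \eqref{eq:tf}, the completion of $H^j(C(G))$ is then $H^j(C(\widehat G))$. Since $\widehat T=T$, we may assume that $S$ is complete and that $\Gamma$ and $G$ are finite free over $S$.

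The complex $\Hom_\Gamma(C(G),\Gamma)$ is exact and $\Pi\in\add\Gamma$. So
\[
\Hom_S(\varepsilon C(G),S)\cong\Hom_\Gamma(C(G),\Pi)
\]
is exact. It is a complex of finite free $S$-modules that is bounded on the right, and hence it is contractible. Its $S$-dual $\varepsilon C(G)$ is then contractible as well. Thus $\varepsilon H^j(C(G))=0$ for all $j$, whereas $\varepsilon T\ne0$.
\end{proof}

\begin{Theorem}\label{thm:bounds}
Let $S$ be a commutative Noetherian ring, $\Gamma$ a Noetherian flat $S$-algebra and $G$ a finitely generated $\Gamma$-module that is flat over $S$.
\begin{enumerate}[(1)]
\item For every $\fq\in\Spec S$ we have $\syz_\Gamma G\le\dep S_\fq+\syz_{\Gamma(\fq)}G(\fq)$.
\item Let $n\ge0$. Assume the following for each prime $\fq$ such that $\dep S_\fq<n$ and $G_\fq$ is not projective over $\Gamma_\fq$: the algebra $\Gamma(\fq)$ is finite-dimensional, and the $\Gamma(\fq)$-modules $G(\fq)$ and $\Gamma(\fq)$ have dominant dimension at least $n-\dep S_\fq$. Then $G$ is $n$-torsion-free.
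\end{enumerate}
\end{Theorem}

\begin{proof}
(1) If $G$ is an $n$-syzygy, there is a complex $X=(G\to X^1\to\cdots\to X^n)$ with $G$ in degree $0$, the other terms finitely generated projective, and $\inf X\ge n$. Lemma \ref{lem:depth} gives $\inf X(\fq)\ge n-\dep S_\fq$, which is the claim.

(2) Put $C=C(G)$ and suppose that $j:=\inf C<n$. Let $\fq\in\Spec S$ be associated to $H^j(C)$. Then $G_\fq$ is not projective by \eqref{eq:tf}, and $\dep S_\fq\le j<n$ by Lemma \ref{lem:depth}. So the hypothesis applies at $\fq$. Localising, we may assume that $S$ is local with maximal ideal $\fq$.

The annihilator of $\fq$ in $H^j(C)$ is a non-zero module over the finite-dimensional algebra $\ov\Gamma$, so it has a simple submodule $T$. By Lemma \ref{lem:invisible}, $T\in\cN(\ov\Gamma)$. Now \eqref{eq:dd} and Lemma \ref{lem:grade} give $\Ext^i_\Gamma(T,G\oplus\Gamma)=0$ for $i<n$. The complex $C$ lies in non-negative degrees and has its terms in $\add(G\oplus\Gamma)$. Hence $\Ext^i_\Gamma(T,C)=0$ for $i<n$. This contradicts
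\[
\Ext^j_\Gamma(T,C)\cong\Hom_\Gamma(T,H^j(C))\ne0.\qedhere
\]
\end{proof}

For $S$ a field, part (2) follows from \cite{MV,AR}; see \cite[Theorem 3.1]{CM}.

\subsection{The fibre of a syzygy}

In positive relative dimension, the fibres of $\Omega^dA$ will not be syzygies of the fibres of $A$. The two will be related as in the following lemma.

\begin{Lemma}\label{lem:top}
Let $\Lambda$ be a finite-dimensional algebra and $d,m\ge0$. Let
\[
0\to G\to F_{d-1}\to\cdots\to F_0\to0
\]
be a complex of finitely generated modules with all $F_i$ projective. Let $N\subseteq G$ be its homology at $G$, and suppose that all its homology modules lie in $\add N$. Assume that $\domdim\Lambda\ge m$ and $\domdim_\Lambda N\ge m$. Then:
\begin{enumerate}[(1)]
\item $\domdim_\Lambda G\ge m$;
\item if $G$ is an $(m+1)$-syzygy, then so is $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $d=0$, then $G=N$. Let $d\geq1$, and write $B_i\subseteq Z_i\subseteq F_i$ for the boundaries and cycles. We have $Z_0=F_0$. Moreover, $B_i$ is the kernel of the epimorphism $Z_i\to Z_i/B_i$, and for $i<d-1$ the module $Z_{i+1}$ is the kernel of the epimorphism $F_{i+1}\to B_i$. By induction, all these modules have dominant dimension at least $m$. This includes $W:=G/N\cong B_{d-1}$, and (1) follows.

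For (2), choose an exact sequence $0\to G\to X^0\to\cdots\to X^m$ with projective $X^i$. Let $0\to W\to I^0\to\cdots\to I^{m-1}$ be the beginning of the minimal injective resolution of $W$, so that the $I^i$ are projective. Regard these as complexes $X$ and $I$, with $G$ and $W$ in degree $-1$. Their cohomology is concentrated in degrees $m$ and $m-1$, respectively.

As the $I^i$ are injective, the projection $G\to W$ extends to a chain map $X\to I$. Its shifted cone
\[
0\to G\to X^0\oplus W\to X^1\oplus I^0\to\cdots\to X^m\oplus I^{m-1}\to 0
\]
has cohomology only at the last term. It contains the subcomplex
\[
0\to N\to X^0\to X^1\oplus I^0\to\cdots\to X^m\oplus I^{m-1}\to 0,
\]
and the quotient is the exact complex $0\to G/N\to W\to0$. So the subcomplex also has cohomology only at the last term.
\end{proof}

\section{Bimodule characterisations of the dominant dimension of the fibres}\label{sec:main}

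The proof of the main result has three steps:
\begin{itemize}
\item over a field, we show that a sufficiently balanced bimodule which is an $n$-syzygy has dominant dimension at least $n$;
\item we view $\Omega^dM$ as a flat module over $R\otimes_KR$ and compare its fibres with those of $M$ by Lemma \ref{lem:top};
\item we conclude that the two bounds in Theorem \ref{thm:bounds} meet.
\end{itemize}

\subsection{Algebras over a field}

In this subsection $k$ is a field and $\otimes=\otimes_k$. The first lemma explains our convention on infinite-dimensional fibres. Its proof adapts the classical argument that separable algebras are finite-dimensional, see \cite{VZ}.

\begin{Lemma}\label{lem:finite}
If a $k$-algebra $A$ embeds into a projective $A\otimes A^{op}$-module, then $\dim_kA<\infty$.
\end{Lemma}

\begin{proof}
Embed $A$ into a free bimodule $A\otimes W$, where $W$ is a free right $A$-module. Write the image of $1$ as $z=\sum_{i=1}^sa_i\otimes w_i$ with $k$-linearly independent $w_i$, and let $L$ be the span of the $a_i$. For $a\in A$ we have $\sum aa_i\otimes w_i=az=za\in L\otimes W$, so $aL\subseteq L$. If $aL=0$, then $az=0$ and hence $a=0$. Thus $A$ embeds into $\End_k(L)$.
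\end{proof}

Now let $A$ and $B$ be finite-dimensional, $\Lambda=A\otimes B^{op}$, and $M$ a finite-dimensional $\Lambda$-module. For the regular bimodule, the next lemma is due to M\"uller \cite[Theorem 8]{Mu}.

\begin{Lemma}\label{lem:twosided}
If $\domdim_AM\ge n$ and $\domdim_{B^{op}}M\ge n$, then $\domdim_\Lambda M\ge n$.
\end{Lemma}

\begin{proof}
Choose idempotents $e\in A$ and $f\in B$ such that $\add D(eA)$ and $\add D(Bf)$ consist exactly of the finitely generated projective-injective left $A$-modules and right $B$-modules. Let $T\in\cN(\Lambda)$. The bimodule $D(eA)\otimes D(Bf)$ is projective-injective, so
\[
D(eTf)\cong\Hom_\Lambda(T,D(eA)\otimes D(Bf))=0.
\]
If $eT\ne0$, then $T=AeT$ by simplicity, and so $Tf=0$. By symmetry we may assume that $eT=0$.

By \eqref{eq:dd}, it suffices to show that $\Ext^i_\Lambda(V,M)=0$ for $i<n$ and every finite-dimensional bimodule $V$ with $eV=0$. Since $\Hom_A(V,D(eA))=0$, we have
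\[
\Ext^i_\Lambda(V\otimes B,M)\cong\Ext^i_A(V,M)=0\qquad(i<n).
\]
The kernel $V'$ of the multiplication map $V\otimes B\to V$ also satisfies $eV'=0$. It follows that $\Hom_\Lambda(V,M)=0$, and that $\Ext^i_\Lambda(V,M)$ is a quotient of $\Ext_\Lambda^{i-1}(V',M)$ for $0<i<n$. Induction on $i$ finishes the proof.
\end{proof}

\begin{Theorem}\label{thm:field}
Let $n\ge1$ and assume that $b(M)\ge\max\{2,n\}$. If $M$ is an $n$-syzygy over $\Lambda$, then each of
\[
\domdim_AM,\qquad\domdim_{B^{op}}M,\qquad\domdim_\Lambda M,\qquad\domdim\Lambda
\]
is at least $n$.
\end{Theorem}

\begin{proof}
Call a chain map \emph{good} if its cone has no cohomology in degrees less than $n-1$. Good maps are closed under composition, by the octahedral axiom. A map from a module $V$ to a complex $Z$ in non-negative degrees is good exactly when $0\to V\to Z^0\to\cdots\to Z^{n-1}$ is exact. By assumption there is a good map $\eta\colon M\to Q$, where $Q$ is a complex of projective bimodules in degrees $0,\dots,n-1$.

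Let $\iota\colon M\to E$ be the minimal injective resolution of ${}_AM$, and consider the complex of left $B$-modules $N=\Hom_A(M,E)$. Since $b(M)\ge n$, the $B$-linear map $\theta\colon B\to N$ with $\theta(1)=\iota$ is good.

The evaluation map $M\otimes_BN\to E$ is an isomorphism of complexes. Indeed, it suffices to check this with $D(A)$ in place of a term of $E$. In that case it is the map
\[
M\otimes_BD(M)\cong D\End_{B^{op}}(M)\longrightarrow D(A)
\]
dual to $A\to\End_{B^{op}}(M)$, which is bijective because $b(M)\ge2$.

Let $Z$ be the total complex $Q\otimes_BN$. It lies in non-negative degrees. Its terms are projective $A$-modules, because $(A\otimes B)\otimes_BN^q\cong A\otimes N^q$. We have a chain map
\[
\alpha\colon E\cong M\otimes_BN\xrightarrow{\ \eta\otimes1\ }Z,\qquad\text{with}\quad \alpha\iota=(1_Q\otimes\theta)\eta .
\]
The terms of $Q$ are projective right $B$-modules and lie in non-negative degrees, so $1_Q\otimes\theta$ is good. Hence $\alpha\iota$ is good, that is,
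\[
0\to M\to Z^0\to\cdots\to Z^{n-1}
\]
is exact. As the $E^j$ are injective, the identity of $M$ extends to $A$-linear maps $\beta^j\colon Z^j\to E^j$ for $0\le j\le n-1$ that commute with the differentials in this range.

The endomorphism $\beta^0\alpha^0$ is the identity on the essential submodule $M$ of $E^0$. So it is injective, and hence bijective. It induces an automorphism of $E^0/M$, which is an essential submodule of $E^1$. Continuing in this way, we see that $\beta^j\alpha^j$ is bijective for all $j\le n-1$. Thus these $E^j$ are direct summands of projective modules, and $\domdim_AM\ge n$. By symmetry $\domdim_{B^{op}}M\ge n$, and Lemma \ref{lem:twosided} gives $\domdim_\Lambda M\ge n$.

Finally, $U'(M)$ provides an exact sequence of left $A$-modules $0\to A\to M^0\to\cdots\to M^{n-1}$ with $M^i\in\add{}_AM$. Dimension shifting in \eqref{eq:dd} gives $\domdim A\ge n$. Likewise $\domdim B^{op}\ge n$. Applying Lemma \ref{lem:twosided} to the bimodule $A\otimes B$, we get $\domdim\Lambda\ge n$.
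\end{proof}

Some balancedness is necessary here. The bimodule $A\otimes B$ is projective, is faithful on both sides and has no self-extensions, whatever the dominant dimensions of the non-zero algebras $A$ and $B$.

\subsection{Proof of the main result}

Let $K$ be a commutative Noetherian ring and $R$ a smooth commutative $K$-algebra of constant relative dimension $d$. Put $S=R\otimes_KR$, which is Noetherian, and let $J$ be the kernel of the multiplication map $S\to R$. We use the following consequence of smoothness \cite[\S17.12]{EGA}: for each prime $\fq\supseteq J$, the ideal $J_\fq$ is generated by an $S_\fq$-regular sequence of length $d$. Writing $\fp=\fq/J$, we therefore have
\begin{equation}\label{eq:depthS}
k(\fq)=k(\fp),\qquad\dep S_\fq=d+\dep R_\fp .
\end{equation}

Fix $n\ge0$. We consider $R$-algebras $A$ and $B$, the $S$-algebra $\Gamma=A\otimes_KB^{op}$ and an $R$-central $A$-$B$-bimodule $M$, in either of two situations:
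\begin{enumerate}[(I)]
\item $A=B=M$ is flat over $R$, and $\Gamma$ is Noetherian;
\item $A$, $B$ and $M$ are finite projective over $R$, and $b(M)\ge n+1$.
\end{enumerate}
In both, $\Gamma$ is Noetherian and flat over $S$, and $M$ is finitely generated over $\Gamma$. Choose any resolution $F_\bullet\to M$ by finitely generated projective $\Gamma$-modules, and put
\[
G=\Omega^dM=\coker(F_{d+1}\to F_d).
\]

\begin{Lemma}\label{lem:diagonal}
The module $G$ is flat over $S$. Let $\fq\in\Spec S$.
\begin{enumerate}[(1)]
\item If $\fq\not\supseteq J$, then $G_\fq$ is projective over $\Gamma_\fq$.
\item If $\fq\supseteq J$ and $\fp=\fq/J$, then $\Gamma(\fq)\cong A(\fp)\otimes_{k(\fp)}B(\fp)^{op}$. The $i$-th homology of
\[
0\to G(\fq)\to F_{d-1}(\fq)\to\cdots\to F_0(\fq)\to0
\]
is a direct sum of $\binom di$ copies of the bimodule $M(\fp)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $M$ is flat over $R=S/J$, every $S$-module $X$ satisfies
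\begin{equation}\label{eq:tor}
\Tor_i^S(X,M)\cong\Tor_i^S(X,R)\otimes_RM.
\end{equation}
This isomorphism is natural in the $R$-module $M$, and so it is $\Gamma$-linear. Locally, $R$ is either zero or resolved over $S$ by a Koszul complex of length $d$. So \eqref{eq:tor} vanishes for $i>d$, and $G$ is flat.

In (1) we have $M_\fq=0$, so the localised resolution splits. In (2), the description of $\Gamma(\fq)$ is a base change identity. The $i$-th homology of the displayed complex is $\Tor_i^S(k(\fq),M)$. The Koszul complex shows that $\Tor_i^S(k(\fq),R)\cong k(\fp)^{\binom di}$, so \eqref{eq:tor} gives the claim.
\end{proof}

\begin{Theorem}\label{thm:main}
In each of the situations \textup{(I)} and \textup{(II)}, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Omega^dM$ is $(d+n)$-torsion-free over $\Gamma$;
\item $\Omega^dM$ is a $(d+n)$-syzygy over $\Gamma$;
\item for each $\fp\in\Spec R$ with $\dep R_\fp<n$, the algebras $A(\fp)$ and $B(\fp)^{op}$ are finite-dimensional, and $M(\fp)$ has dominant dimension at least $n-\dep R_\fp$ over both.
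\end{enumerate}
\end{Theorem}

\begin{proof}
For a prime $\fp$ as in (3), let $\fq$ be its preimage in $S$. Put $\Lambda=\Gamma(\fq)$, $N=M(\fp)$ and
\[
r=n-\dep R_\fp=d+n-\dep S_\fq\ge1,
\]
where the second equality is \eqref{eq:depthS}. In situation (II) we have $b(N)\ge r+1$ by \eqref{eq:b}. In situation (I) we have $b(N)=\infty$ if $A(\fp)$ is finite-dimensional. So, whenever the fibres at $\fp$ are finite-dimensional, Theorem \ref{thm:field} applies to $N$ with any of the integers $1,\dots,r$. In that case the complex of Lemma \ref{lem:diagonal}(2) also has the form required in Lemma \ref{lem:top}, with homology $N$ at $G(\fq)$.

$(1)\Rightarrow(2)$. This is \eqref{eq:tf}.

$(2)\Rightarrow(3)$. By Theorem \ref{thm:bounds}(1), $G(\fq)$ is an $r$-syzygy. Its submodule $N$ is therefore a $1$-syzygy. So the fibres at $\fp$ are finite-dimensional, by Lemma \ref{lem:finite} in situation (I) and by assumption in situation (II).

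Suppose that $N$ is an $m$-syzygy with $1\le m<r$. Theorem \ref{thm:field} gives $\domdim_\Lambda N\ge m$ and $\domdim\Lambda\ge m$. Then Lemma \ref{lem:top}(2) shows that $N$ is an $(m+1)$-syzygy. By induction $N$ is an $r$-syzygy, and Theorem \ref{thm:field} yields (3).

$(3)\Rightarrow(1)$. We check the hypothesis of Theorem \ref{thm:bounds}(2) for the integer $d+n$. By Lemma \ref{lem:diagonal}(1) and \eqref{eq:depthS}, only the primes $\fq$ considered above are relevant. Lemma \ref{lem:twosided} gives $\domdim_\Lambda N\ge r$. In particular $N$ is an $r$-syzygy, so $\domdim\Lambda\ge r$ by Theorem \ref{thm:field}. Now Lemma \ref{lem:top}(1) gives $\domdim_\Lambda G(\fq)\ge r$, as required.
\end{proof}

Situation (II) is Theorem \ref{thmB}. Situation (I) gives the formula in Theorem \ref{thmA}.

\begin{Cor}\label{cor:formula}
If $A$ is flat over $R$ and $A^e=A\otimes_KA^{op}$ is Noetherian, then
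\[
\tf_{A^e}\Omega^dA=\syz_{A^e}\Omega^dA=d+\delta(A/R).
\]
\end{Cor}

\begin{proof}
By the left-right symmetry of dominant dimension, condition (3) of Theorem \ref{thm:main} says that $\delta(A/R)\ge n$. Let $n$ run through all non-negative integers.
\end{proof}

\begin{Example}
Let $A$ be finite projective over $R$. The bimodule $\omega=\Hom_R(A,R)$ is semidualising. Its fibre $D(A(\fp))$ has infinite dominant dimension if $A(\fp)$ is self-injective, and dominant dimension $0$ otherwise. Hence
\[
\tf_{A^e}\Omega^d\omega=d+\inf\{\dep R_\fp\mid A(\fp)\text{ is not self-injective}\}.
\]
\end{Example}

\subsection{Second formula using injective resolutions}

The invariant $\delta(A/R)$ can also be described without fibres, in direct analogy with the classical definition of dominant dimension.

\begin{Prop}\label{prop:intrinsic}
Let $A$ be a finite projective algebra over a commutative Noetherian ring $R$, and let $A\to E^\bullet$ be the minimal injective resolution of ${}_AA$. Then
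\[
\delta(A/R)=\inf\{j\mid E^j\text{ is not projective relative to }R\}.
\]
\end{Prop}

\begin{proof}
We use the structure of injective modules over module-finite algebras, see \cite{GN}. Each $E^j$ is a direct sum of injective hulls $E_A(T)$, where $T$ is a simple $A(\fp)$-module for some prime $\fp$. The module $E_A(T)$ is an $A_\fp$-module, and it occurs in $E^j$ exactly when $\Ext^j_{A_\fp}(T,A_\fp)\ne0$.

By Lemma \ref{lem:grade} and \eqref{eq:dd}, the first degree in which some $E_A(T)$ with $T\in\cN(A(\fp))$ occurs is $\dep R_\fp+\domdim A(\fp)$. Relatively projective modules are closed under direct sums and summands. So it remains to show that $E_A(T)$ is relatively projective if and only if $T\notin\cN(A(\fp))$. Write $k=k(\fp)$.

Suppose that $E_A(T)$ is a direct summand of $A\otimes_RN$. The injective hull of $T$ over $A(\fp)$ is $\Hom_{R_\fp}(k,E_A(T))$. It is a direct summand of
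\[
\Hom_{R_\fp}(k,A\otimes_RN_\fp)\cong A(\fp)\otimes_k\Hom_{R_\fp}(k,N_\fp),
\]
and so it is projective.

Conversely, let $T\notin\cN(A(\fp))$. Write $\widehat R$ and $\widehat A$ for the completions of $R_\fp$ and $A_\fp$, and take $\varepsilon$ and $\Pi$ as in Lemma \ref{lem:invisible}(1). The module
\[
\Hom_{\widehat R}(\varepsilon\widehat A,E_R(k))\cong\Pi\otimes_{\widehat R}E_R(k)
\]
is injective over $A$, because $\varepsilon\widehat A$ is a flat right $A$-module. It contains $T$, because $\varepsilon T\ne0$, and so it has $E_A(T)$ as a direct summand. Since $\Pi\in\add\widehat A$, it lies in $\add(A\otimes_RE_R(k))$.
\end{proof}

\section{Applications to Schur functors and Gorenstein loci}\label{sec:appl}

\subsection{Integral double centraliser properties}

In this subsection $K=R$, so $A^e=A\otimes_RA^{op}$. We obtain an integral version of the link between reflexivity and double centralisers found in \cite{CM}.

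\begin{Cor}\label{cor:schur}
Let $A$ be a finite projective algebra over a commutative Noetherian ring $R$. Let $e\in A$ be an idempotent such that $eA(\fp)$ is a faithful injective right $A(\fp)$-module for every prime $\fp$. For $n\ge2$, the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is $n$-torsion-free as a bimodule;
\item $A\to\End_{eAe}(eA)^{op}$ is bijective, and $\Ext^i_{eAe}(eA,eA)=0$ for $1\le i\le n-2$.
\end{enumerate}
In particular, the bimodule $A$ is reflexive exactly when $eA$ has the double centraliser property.
\end{Cor}

\begin{proof}
Let $U=U(eA)$ be the complex of Subsection \ref{sub:balanced} for the $eAe$-$A$-bimodule $eA$. Condition (2) says that $\inf U\ge n$. The Morita--Tachikawa correspondence and M\"uller's theorem \cite[Theorem 2 and Lemma 3]{Mu} state that $\inf U(\fp)=\domdim A(\fp)$. Hence $\inf U=\delta(A/R)$ by Lemma \ref{lem:depth}, and Corollary \ref{cor:formula} applies.
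\end{proof}

Condition (2) describes the quality of the Schur functor on projective modules. Cruz \cite{Cr2} studied this quality over regular rings and showed that it can be better than over the residue fields. Corollary \ref{cor:schur} shows that the regular bimodule detects this gain.

\begin{Example}
Let $A=S_R(m,r)$ be a Schur algebra with $m\ge r$. It is finite free over $R$, and its fibres are Schur algebras. A fibre of characteristic $\ell$ with $0<\ell\le r$ has dominant dimension $2(\ell-1)$ by \cite{FK1}, and the other fibres are semisimple.

For a prime number $\ell$ that is not invertible in $R$, let $g_\ell$ be the least value of $\dep R_\fp$ with $\ell\in\fp$. Thus $g_\ell=0$ if $\ell$ is a zero divisor in $R$ (possibly zero), and $g_\ell=1$ otherwise. For every commutative Noetherian ring $R$ we obtain
\[
\tf_{A^e}A=\inf\{2(\ell-1)+g_\ell\mid\ell\le r\text{ prime},\ \ell\notin R^\times\}.
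\]
For $r\ge2$, the bimodule $S_{\mathbb Z}(m,r)$ is therefore $3$-torsion-free but not a $4$-syzygy. Its relative dominant dimension in the sense of \cite{Cr1} is the least dominant dimension of a closed fibre, namely $2$.
\end{Example}

\subsection{Commutative algebras}

Avramov and Iyengar \cite[Theorem 2.4]{AI} proved that a commutative algebra $A$ of finite type over a field is Gorenstein if and only if it has finite Gorenstein dimension over $A^e$. In the Cohen--Macaulay case, the bimodule also measures how far this property fails.

\begin{Theorem}\label{thm:comm}
Let $A$ be a commutative Cohen--Macaulay algebra of finite type over a field $K$, equidimensional of dimension $d$. Let $c$ be the infimum of the heights of the primes at which $A$ is not Gorenstein. Then
\[
\tf_{A^e}\Omega^dA=\syz_{A^e}\Omega^dA=d+c.
\]
In particular, $A$ is Gorenstein if and only if $\Omega^dA$ is a $(2d+1)$-syzygy.
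\end{Theorem}

\begin{proof}
Choose a Noether normalisation $R=K[x_1,\dots,x_d]\subseteq A$. By equidimensionality, a prime $\mathfrak P$ of $A$ has the same height as $\fp=\mathfrak P\cap R$, and this height is $\dep R_\fp$. As $A$ is Cohen--Macaulay and $R$ is regular, $A$ is flat over $R$. Moreover, $A_{\mathfrak P}$ is Gorenstein exactly when the corresponding local factor of $A(\fp)$ is self-injective. For these two facts see \cite[Theorems 23.1 and 23.4]{Mat}.

A local finite-dimensional algebra is either self-injective or of dominant dimension $0$. Hence $\delta(A/R)=c$, and Corollary \ref{cor:formula} gives the formula. The last assertion holds because $c\le d$ unless $A$ is Gorenstein.
\end{proof}

\section{Applications to the homological conjectures}\label{sec:conj}

A finitely generated $\Gamma$-module $G$ is \emph{Gorenstein projective} if $\tf_\Gamma G=\infty$ and $\Ext^i_\Gamma(G,\Gamma)=0$ for all $i>0$. Parts (1) and (2) of \cite[Question 7.1]{CM} ask whether self-injectivity of a Noetherian ring is equivalent to its regular bimodule being Gorenstein projective, or being an $n$-syzygy for all $n$. In the setting of Theorem \ref{thmA}, these properties can be described as follows. For $K=R$ a field, part (2) below is contained in \cite{CM}.

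\begin{Cor}\label{cor:infinite}
Let $K$, $R$, $d$ and $A$ be as in Theorem \ref{thmA}.
\begin{enumerate}[(1)]
\item $\Omega^dA$ is an $n$-syzygy for all $n$ if and only if every fibre $A(\fp)$ is finite-dimensional and has infinite dominant dimension.
\item Suppose that $A$ is finite projective over $R$, and put $\omega=\Hom_R(A,R)$. Then $\Omega^dA$ is Gorenstein projective if and only if the conditions in \textup{(1)} hold and $\Ext^i_A(\omega,A)=0$ for all $i>0$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Corollary \ref{cor:formula}, both conditions in (1) are equivalent to $\tf_{A^e}\Omega^dA=\infty$.

For (2), put $\Lambda=A^e/JA^e=A\otimes_RA^{op}$. Locally at each prime of $S$ containing $J$, the ideal $JA^e$ is generated by a central regular sequence of length $d$. By Rees's lemma, $\Ext^{i+d}_{A^e}(A,A^e)$ and $\Ext^i_\Lambda(A,\Lambda)$ have isomorphic localisations at these primes. Both vanish at all other primes.

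We have $\Lambda\cong\Hom_R(\omega,A)$ as bimodules. If $P_\bullet\to A$ is a projective resolution over $\Lambda$, then $P_\bullet\otimes_A\omega$ is a projective resolution of ${}_A\omega$. Adjunction gives $\Ext^i_\Lambda(A,\Lambda)\cong\Ext^i_A(\omega,A)$. So for $i>0$, the group $\Ext^i_{A^e}(\Omega^dA,A^e)$ vanishes exactly when $\Ext^i_A(\omega,A)$ does.
\end{proof}

For instance, the integral group ring of a finite group has both properties without being self-injective. For algebras over a field, Lemma \ref{lem:finite} shows that either property of the regular bimodule forces finite dimension, with no hypothesis on $A^e$.

We close with \cite[Conjecture 7.2]{CM}, which predicts that Gorenstein projectivity of the regular bimodule is a derived invariant of finite-dimensional algebras. Enomoto and Marczinzik \cite{EM} treated the corresponding question for infinite dominant dimension. We use their construction, starting from a \emph{gendo-symmetric} algebra, that is, the endomorphism algebra of a generator over a symmetric algebra. This choice supplies the additional vanishing that is needed.

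\begin{Prop}
Let $F$ be a gendo-symmetric algebra of infinite dominant dimension that is not self-injective. Then $A=\End_F(F\oplus D(F))$ is Gorenstein projective as a bimodule, and it is derived equivalent to an algebra that is not reflexive as a bimodule.
\end{Prop}

\begin{proof}
As in \cite{EM}, we use right modules in this proof. By \cite[Section 3]{FK2}, there is a bimodule isomorphism $\Hom_F(D(F),F)\cong F$, and $\domdim F=\infty$ implies that $\Ext^i_F(D(F),F)=0$ for $i>0$. So the generator-cogenerator $V=F\oplus D(F)$ has no self-extensions. For any such $V$, \cite[Proposition 2.3]{EM} states that $\domdim\End_F(V)=\infty$ and
\[
\Ext^i_A(D(A),A)\cong\Ext^i_F(D\Hom_F(V,F),V).
\]
Here $D\Hom_F(V,F)\cong D(F)\oplus D(F)$, so these groups vanish for $i>0$. By Corollary \ref{cor:infinite}, $A$ is Gorenstein projective as a bimodule.

Since $F$ is not self-injective, uniqueness in the Morita--Tachikawa correspondence shows that $A$ is not the endomorphism algebra of a generator over a self-injective algebra. Let $A\subseteq I$ be an injective hull. For an algebra of this kind with dominant dimension at least two, \cite[Proposition 4.17(1)]{CX} states that the tilting module $I\oplus I/A$ has an endomorphism algebra $A'$ with $\domdim A'\le1$. The algebra $A'$ is derived equivalent to $A$, and it is not reflexive as a bimodule by \eqref{eq:CM}.
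\end{proof}

The preprint \cite{OAI} constructs a symmetric algebra $H$ and a non-projective $H$-module $X$ with $\Ext_H^i(X,X)=0$ for all $i>0$. By M\"uller's theorem, $F=\End_H(H\oplus X)$ satisfies the hypotheses of the proposition. That example therefore also disproves \cite[Conjecture 7.2]{CM}.

\section{Examples and a further question}\label{sec:questions}

The following examples, both with $K=R$, show that the two hypotheses on $A$ in Theorem \ref{thmA} are needed.

\begin{Example}\label{ex:flat}
Let $R=k[t]/(t^2)$ act on $A=k[x]/(x^3)$ through $t\mapsto x^2$. The only fibre is $k[x]/(x^2)$, so $\delta(A/R)=\infty$. The local algebra $A^e=k[x,y]/(x^3,y^3,x^2-y^2)$ has radical cube zero. A bimodule map $A\to A^e$ sends $1$ to an element annihilated by $x-y$, hence into the radical, and so it annihilates $x^2$. Thus $\syz_{A^e}A=0$. Here $A$ is not flat over $R$.
\end{Example}

\begin{Example}\label{ex:noeth}
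Let $R=\mathbb Z$ and $A=\mathbb Z\oplus\mathbb Qx$ with $x^2=0$. This algebra is flat, and its fibres are $\mathbb Q[x]/(x^2)$ and the fields $\mathbb F_\ell$. So $\delta(A/R)=\infty$. We have $A^e=\mathbb Z\oplus\mathbb Qx\oplus\mathbb Qy\oplus\mathbb Qxy$, and every element annihilated by $x-y$ is divisible by $2$. Hence an embedding of $A$ into a projective bimodule sends $1$ to an element divisible by $2$. As $1\notin2A$, its cokernel has $2$-torsion and does not embed into a projective bimodule. Thus $\syz_{A^e}A\le1$. Here $A^e$ is not Noetherian.
\end{Example}

Over a field, flatness over a Noether normalisation is a Cohen--Macaulay condition. Our method does not treat the remaining algebras.

\begin{Question}
Let $A$ be an algebra over a field that is finitely generated, but not projective, as a module over a central polynomial subring in $d$ variables. Is it still true that $\tf_{A^e}\Omega^dA=\syz_{A^e}\Omega^dA$? Can these numbers be read off from the minimal injective resolution of ${}_AA$?
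\end{Question}

\end{document}
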